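\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\db}{\bar\partial}
\newcommand{\mb}{\bar\mu}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Quantization without curvature bounds]{Berezin--Toeplitz quantization without curvature bounds and its optimal threshold}
\author{Claude}
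\date{Autonomous unpublished manuscript}

\begin{abstract}
The lowest Landau level on the $p$th power of a prequantum line bundle quantizes a symplectic manifold when $p$ is large. We show that, after a twist by the canonical bundle, the meaning of ``large'' depends only on the number $\tau=\frac1{16}\sup|\nabla J|^2$, which measures the Nijenhuis tensor. On every complete almost K\"ahler manifold, Kodaira vanishing holds for $p>\tau$, the spectrum of the renormalized Bochner Laplacian lies in $[0,\tau]\cup[p-\tau,\infty)$, and the Toeplitz operators satisfy the correspondence principle with absolute constants. Curvature, injectivity radius and dimension play no role. The threshold $p>\tau$ is optimal for topological reasons: on certain bundles of moduli spaces, it determines the Borthwick--Uribe invariant $\inf_J\sup|\nabla J|^2$ up to a factor arbitrarily close to one. We also construct simply connected manifolds on which this invariant is unbounded at unit volume.
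\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question of how large the tensor power has to be for the Berezin--Toeplitz quantization of a symplectic manifold to work. Let $(X,\omega)$ be a symplectic manifold of dimension $2n$, not necessarily compact. Let $J$ be a compatible almost complex structure such that the metric $\omega(\cdot,J\cdot)$ is complete. Let $L$ be a prequantum bundle, that is, a Hermitian line bundle with a Hermitian connection of curvature $R^L=-i\omega$.

Write $\nabla$ for the Levi-Civita connection and
\[
N(u,v)=[Ju,Jv]-J[Ju,v]-J[u,Jv]-[u,v]
\]
for the Nijenhuis tensor. For an orthonormal frame $(e_a)$, put
\begin{equation}\label{e:tau}
\tau_J=\frac1{16}\sum_{a,b}|(\nabla_{e_a}J)e_b|^2=\frac1{64}\sum_{a,b}|N(e_a,e_b)|^2,\qquad \tau=\sup_X\tau_J .
\end{equation}
Apart from completeness, our only assumption is that $\tau<\infty$.

Let $K=\Lambda^{n,0}T^*X$. Denote by $\db$ the component of bidegree $(0,1)$ of the covariant exterior derivative on $L^p$-valued forms. We consider the self-adjoint operators
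\[
D_p=\db+\db^*\ \text{ on }\ \bigoplus_{q}\Omega^{n,q}(X,L^p),\qquad
\Box_p=\db^*\db\ \text{ on }\ C^\infty(X,K\otimes L^p).
\]
The first is a spin$^c$ Dirac operator, and we call a form even or odd according to the parity of $q$. The second is a renormalized Bochner Laplacian. Indeed, if $K$ is given the Hermitian connection with $(0,1)$-part $\db$, then
\[
2\Box_p=\Delta^{K\otimes L^p}-np-i\Lambda R^K,
\]
where $\Lambda$ is the contraction with $\omega$. For closed $X$, the index of $D_p$ is
\[
\chi(K\otimes L^p)=\int_X\ch(K\otimes L^p)\Td(X).
\]

\begin{thm}\label{t:gap}
\textup{(i)} If $p>\tau$, then the $L^2$-kernel of $D_p$ contains no nonzero odd form, and $\spec(D_p^2)\subset\{0\}\cup[p-\tau,\infty)$.

\textup{(ii)} If $p>2\tau$, then
\[
\spec(\Box_p)\subset[0,\tau]\cup[p-\tau,\infty),
\]
and the spectral subspace $\cH_p$ of $\Box_p$ for $[0,\tau]$ is isomorphic to $\ker D_p$. For closed $X$, we have $\dim\cH_p=\chi(K\otimes L^p)$.
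\end{thm}

The space $\cH_p$ is the lowest Landau level. Let $P_p$ be the orthogonal projection onto it, and put $T_{f,p}=P_pfP_p$. For a smooth function $f$, set
\[
[f]=\|\nabla df\|_\infty+\tau^{1/2}\|df\|_\infty+\tau\|f\|_\infty,
\]
where tensors are measured pointwise in the Hilbert--Schmidt norm. The Poisson bracket is $\{f,g\}=\xi_f(g)$ with $\omega(\xi_f,\cdot)=df$, and Hermitian products are linear in the first argument.

\begin{thm}\label{t:BT}
Let $f,g$ be smooth real functions which are bounded together with their first two covariant derivatives. If $p>2\tau$, then
\begin{equation}\label{e:prod}
\|T_{f,p}T_{g,p}-T_{fg,p}\|\le\frac{\|df\|_\infty\|dg\|_\infty}{2(\sqrt{p-\tau}-\sqrt\tau)^2}.
\end{equation}
There is an absolute constant $C$ such that, for $p\ge4\tau$, both operators
\[
T_{f,p}T_{g,p}-T_{fg,p}+p^{-1}T_{\langle\db g,\db f\rangle,p},\qquad
[T_{f,p},T_{g,p}]-ip^{-1}T_{\{f,g\},p}
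\]
have norm at most
\begin{equation}\label{e:rem}
Cp^{-3/2}\big(\|df\|_\infty[g]+[f]\,\|dg\|_\infty\big).
\end{equation}
Finally, $\|T_{f,p}\|\to\|f\|_\infty$ as $p\to\infty$.
\end{thm}

The constant $C$ is the same for all manifolds of all dimensions.

It remains to ask how small the threshold can be made by a good choice of $J$. For closed $X$, put
\[
\nu(X,\omega)=\inf_J\ \sup_X\tau_J,
\]
where $J$ runs over the compatible almost complex structures. Then $16\nu$ is the invariant $j(X,\omega)$ of Borthwick and Uribe \cite{BU02}, who asked whether it always vanishes. Note that $\nu(X,c\omega)=c^{-1}\nu(X,\omega)$. The next result gives its value on a class of examples, up to an arbitrarily small error.

\begin{thm}\label{t:sharp}
For every $\varepsilon>0$ there is a closed prequantizable symplectic manifold $(X,\omega)$ with the following properties.
\begin{itemize}
\item[(i)] For every compatible $J$ there is a prequantum bundle for which $\ker D_1$ contains a nonzero odd form.
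\item[(ii)] $1\le\nu(X,\omega)\le1+\varepsilon$.
\end{itemize}
In particular, the condition $p>\tau$ in Theorem~\ref{t:gap}\textup{(i)} cannot be replaced by $p>c\tau$ for any $c<1$.
\end{thm}

The obstruction in Theorem~\ref{t:sharp} uses flat bundles. The threshold can also be positive in the absence of a fundamental group.

\begin{thm}\label{t:sc}
For every $n\ge5$ there is a closed simply connected $2n$-manifold $X$ which carries prequantizable symplectic forms $\omega$ of arbitrarily large volume with $\chi(K\otimes L)<0$. For these forms $\nu(X,\omega)\ge1$. Hence $\nu$ is unbounded on the symplectic forms of unit volume on $X$.
\end{thm}

Let us state the limits of these results. The dimension in Theorem~\ref{t:sharp} grows as $\varepsilon\to0$, and we do not determine the best constant in a fixed dimension. The twist by $K$ is needed already for curves of large genus. There is also no analogous statement for the higher Landau levels: on the hyperbolic plane of curvature $-\kappa$, where $\tau=0$, the operator $\Box_p$ has no nonzero eigenvalue if $p\le\kappa/2$.

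For compact K\"ahler manifolds, the correspondence principle is due to Bordemann, Meinrenken and Schlichenmaier \cite{BMS}. On a compact symplectic manifold and for large $p$, the gap above the lowest Landau level was found by Guillemin and Uribe \cite{GU}, and the vanishing theorem was proved in \cite{BU96,MM02}. The Toeplitz calculus was developed by Ma and Marinescu \cite{MM08} for the Dirac operator, in \cite{ILMM,Kor18} for the lowest Landau level, and by Kordyukov \cite{Kor20} and Charles \cite{Cha} for the higher levels. For non-compact manifolds, see \cite{Kor22,ILMM26}. On a fixed compact manifold this theory gives complete asymptotic expansions, which we do not. Its thresholds and constants, however, depend on the curvature and on further local data. Theorem~\ref{t:BT} is a uniform version, for the lowest level, of \cite[Theorem 1.1]{Kor20}, which was our starting point.

For $\tau=0$, Theorem~\ref{t:gap} and \eqref{e:prod} reduce to the Kodaira--Nakano--H\"ormander estimate. Our proof uses the almost K\"ahler identities in the form given by Cirici and Wilson \cite{CW}. The closest earlier argument that we know is due to Huang, Tan and Zhang \cite{HTZ}. They use these identities and the formula for $\db^2$ to estimate $\db+\db^*$ on complete almost K\"ahler manifolds with exact symplectic form and small Nijenhuis tensor. Our observation is that on $(n,q)$-forms all the derivative terms combine into a perfect square.

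Theorems~\ref{t:sharp} and~\ref{t:sc} should be compared with the theorem of Evans \cite{Ev} that the $L^2$-norm of $N$ has infimum zero whenever $[\omega]$ is rational. The choice of Fano fibres in the proof of Theorem~\ref{t:sharp} was suggested by Berndtsson's curvature formula for direct images \cite{Ber}. The proof of Theorem~\ref{t:sc} starts from quaternionic torus bundles of the kind used by Wu \cite{Wu} to obtain aspherical symplectic manifolds with $c_1\cdot[\omega]^{n-1}>0$. We remove the fundamental group by resolving an orbifold, as Fine and Panov \cite{FP} did in another setting.

Section~\ref{s:identity} contains the basic identity. We deduce Theorem~\ref{t:gap} from it in Section~\ref{s:level} and Theorem~\ref{t:BT} in Section~\ref{s:products}. Theorems~\ref{t:sharp} and~\ref{t:sc} are proved in Sections~\ref{s:sharp} and~\ref{s:sc}.

\section{A Bochner--Kodaira identity}\label{s:identity}

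In this section, we express $D_p^2$ as a square plus a term of order zero in which the curvature of $X$ does not appear. From now on we usually omit the index $p$.

The covariant exterior derivative on $L^p$-valued forms splits as $\mu+\partial+\db+\mb$, with bidegrees $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$. Its square is $-ip\,\omega\wedge$. Writing $[\cdot,\cdot]_+$ for the anticommutator, we get
\begin{equation}\label{e:d2}
[\partial,\db]_++[\mu,\mb]_+=-ip\,\omega\wedge,\qquad \db^2=-[\partial,\mb]_+ .
\end{equation}
The almost K\"ahler identities \cite[Proposition 3.1]{CW} state that
\begin{equation}\label{e:KI}
[\Lambda,\db]=-i\partial^*,\quad[\Lambda,\partial]=i\db^*,\quad[\Lambda,\mb]=i\mu^*,\quad[\Lambda,\mu]=-i\mb^*.
\end{equation}
They are of first order. They therefore hold for $L^p$-valued forms, as one sees in a unitary frame of $L$ which is parallel at a given point.

Let $(Z_k)$ be a local unitary frame of $T^{1,0}X$ and $(\theta^k)$ the dual coframe, so that $\omega=i\sum\theta^k\wedge\bar\theta^k$. Let $\iota_k$ and $\bar\iota_k$ be the contractions with $Z_k$ and $\bar Z_k$. Then
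\[
\mb=\sum_k(\mb\theta^k)\wedge\iota_k,\qquad\mu=\sum_k(\mu\bar\theta^k)\wedge\bar\iota_k .
\]
Since $(\mb\theta^k)(\bar Z_j,\bar Z_l)=\frac14\theta^k(N(\bar Z_j,\bar Z_l))$, definition \eqref{e:tau} reads
\begin{equation}\label{e:tau2}
\tau_J=\sum_k|\mb\theta^k|^2 .
\end{equation}

The connection $\nabla^c=\nabla-\frac12J(\nabla J)$ is Hermitian and has torsion $N/4$. This torsion contributes only to $\mu$ and $\mb$. Hence $\db=\sum\bar\theta^k\wedge\nabla^c_{\bar Z_k}$, and \eqref{e:KI} gives
\begin{equation}\label{e:dstar}
\partial^*=-\sum_k\iota_k\nabla^c_{\bar Z_k}.
\end{equation}

\begin{lem}\label{l:point}
For $a\in\Omega^{n,*}(X,L^p)$ and $u\in\Omega^{n,0}(X,L^p)$, we have pointwise
\[
|\mu^*a|^2\le\tau_J|a|^2,\qquad|\mb u|^2=\tau_J|u|^2,\qquad|\partial^*u|=|\db u| .
\]
\end{lem}

\begin{proof}
At a given point, choose the frame so that the forms $\mu\bar\theta^k$ are mutually orthogonal. Write $a=\Theta\wedge\alpha$ with $\Theta=\theta^1\wedge\dots\wedge\theta^n$. Contracting $(2,0)$-forms into $\Theta$ preserves norms and orthogonality. Therefore
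\[
|\mu^*a|^2=\sum_k|\mu\bar\theta^k|^2\,|\bar\theta^k\wedge\alpha|^2\le\tau_J|a|^2 .
\]
The two equalities follow from \eqref{e:tau2} and \eqref{e:dstar}, because the forms $\iota_k\Theta$ are orthonormal.
\end{proof}

Let $Q$ be the multiplication by $q$ on $(n,q)$-forms, and put
\[
B=\partial^*-\mb:\ \Omega^{n,*}(X,L^p)\to\Omega^{n-1,*}(X,L^p).
\]
Since $X$ is complete, $D$ is essentially self-adjoint on compactly supported smooth forms \cite{Che}.

\begin{prop}\label{p:id}
For every $a\in\Dom D$, we have $Ba\in L^2$ and
\begin{equation}\label{e:id}
\|Da\|^2=\|Ba\|^2+p\langle Qa,a\rangle-\|\mu^*a\|^2 .
\end{equation}
Conversely, a smooth form $a$ with $a,Ba\in L^2$ belongs to $\Dom D$.
\end{prop}

\begin{proof}
Put $\Delta_\delta=[\delta,\delta^*]_+$. Take the commutator of $\Lambda$ with the first relation in \eqref{e:d2}. By \eqref{e:KI}, on forms of total degree $k$ we obtain
\[
\Delta_{\db}+\Delta_\mu=\Delta_\partial+\Delta_{\mb}+p(k-n).
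\]
Let $a\in\Omega^{n,*}(X,L^p)$ have compact support. For reasons of bidegree, $\partial a$, $\mu a$ and $\mb^*a$ vanish. Hence
\[
\|\db a\|^2+\|\db^*a\|^2=\|\partial^*a\|^2+\|\mb a\|^2+p\langle Qa,a\rangle-\|\mu^*a\|^2 .
\]
The second relation in \eqref{e:d2} becomes $\db^2a=-\partial\mb a$. Thus
\[
2\operatorname{Re}\langle\db a,\db^*a\rangle=-2\operatorname{Re}\langle\mb a,\partial^*a\rangle .
\]
The sum of the last two formulas is \eqref{e:id}. Since $Q$ and $\mu^*$ are bounded on $(n,*)$-forms, the identity extends to $\Dom D$ by density.

For the converse, take cutoff functions $\chi_j\to1$ with $\|d\chi_j\|_\infty\to0$. The sequence $B(\chi_ja)$ is bounded in $L^2$. By \eqref{e:id}, so is $D(\chi_ja)$.
\end{proof}

\section{The lowest Landau level}\label{s:level}

We now prove Theorem~\ref{t:gap}. A direct Bochner argument for $\Box$ would involve $\db^2$, and hence derivatives of $N$. We avoid them by passing through the Dirac operator.

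For odd $a\in\Dom D$, Proposition~\ref{p:id} and Lemma~\ref{l:point} give
\begin{equation}\label{e:odd}
\|Da\|^2\ge(p-\tau)\|a\|^2 .
\end{equation}
The even and odd parts of $D^2$ have the same nonzero spectrum. This proves part (i).

Assume from now on that $p>2\tau$. Put $\cK=\ker D$, and let $\Pi$ be the orthogonal projection onto $\cK$. We write $s_q$ for the $(n,q)$-component of a form $s$. By completeness, the form domain of $\Box$ consists of the $(n,0)$-forms $u\in L^2$ with $\db u\in L^2$, that is, of the $(n,0)$-forms in $\Dom D$.

\begin{lem}\label{l:kernel}
If $s\in\cK$, then $s_0\in\Dom\Box$ and
\[
\|s-s_0\|^2\le\frac\tau{2p}\|s\|^2,\qquad\|\db s_0\|^2\le\tau\|s_0\|^2,\qquad\|\Box s_0\|\le2\tau\|s_0\| .
\]
\end{lem}

\begin{proof}
The form $s$ is smooth and even. So \eqref{e:id} yields
\[
\|Bs\|^2+2p\|s-s_0\|^2\le\tau\|s\|^2=\tau\|s_0\|^2+\tau\|s-s_0\|^2 .
\]
This gives the first estimate, and also $\|Bs\|^2\le\tau\|s_0\|^2$.

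The components of $Bs$ of bidegrees $(n-1,0)$ and $(n-1,2)$ are $\partial^*s_0$ and $\partial^*s_2-\mb s_0$. By Lemma~\ref{l:point}, we get the second estimate and $\|\partial^*s_2\|\le2\tau^{1/2}\|s_0\|$. Finally, $\db s_0=-\db^*s_2$. Hence
\[
\Box s_0=-(\db^*)^2s_2=\mb^*\partial^*s_2,
\]
and the third estimate follows.
\end{proof}

By the lemma, $\cK_0=\{s_0:s\in\cK\}$ is a closed subspace of $L^2$, contained in the form domain of $\Box$. Let $\tau<\lambda<p-\tau$ and $u\in\Dom\Box$. Write $u=u'+u''$ with $u'\in\cK_0$ and $u''\perp\cK_0$. Then $u''\perp\cK$, so $\|\db u''\|^2\ge(p-\tau)\|u''\|^2$ by part (i). It follows that
\begin{align*}
\operatorname{Re}\langle(\Box-\lambda)u,u''-u'\rangle
&=\big(\|\db u''\|^2-\lambda\|u''\|^2\big)-\big(\|\db u'\|^2-\lambda\|u'\|^2\big)\\
&\ge\min(p-\tau-\lambda,\lambda-\tau)\,\|u\|^2 .
\end{align*}
Since $\|u''-u'\|=\|u\|$, we conclude that $\lambda\notin\spec(\Box)$.

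The gap and Lemma~\ref{l:kernel} imply that, for $s\in\cK$,
\begin{equation}\label{e:angle}
\|(1-P)s_0\|\le\min\Big(\sqrt{\frac{\tau}{p-\tau}},\ \frac{2\tau}{p-\tau}\Big)\|s_0\| .
\end{equation}
Hence the map $\cK\to\cH$, $s\mapsto Ps_0$, is bounded below. If $u\in\cH$ is orthogonal to its range, then $u\perp\cK$, and
\[
(p-\tau)\|u\|^2\le\|\db u\|^2\le\tau\|u\|^2 .
\]
So $u=0$, and the map is an isomorphism. For closed $X$, part (i) shows that $\dim\cK$ is the index of $D$. This completes the proof of Theorem~\ref{t:gap}.

\section{Products of Toeplitz operators}\label{s:products}

This section is devoted to Theorem~\ref{t:BT}. Put $A_g=(1-P)gP$. Since
\begin{equation}\label{e:hankel}
T_{fg}-T_fT_g=A_f^*A_g,
\end{equation}
we need an estimate for $A_g$ and a formula for its leading term.

\begin{lem}\label{l:A}
If $p>2\tau$, then $\|A_g\|\le\|\db g\|_\infty\,(\sqrt{p-\tau}-\sqrt\tau)^{-1}$.
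\end{lem}

\begin{proof}
Take unit vectors $u\in\cH$ and $v\perp\cH$, and put $w=\Box^{-1}v$. Then $\|w\|\le(p-\tau)^{-1}$ and $\|\db w\|\le(p-\tau)^{-1/2}$. We have
\[
\langle gu,v\rangle=\langle\db(gu),\db w\rangle
=\langle\db g\wedge u,\db w\rangle-\langle\db u,\db g\wedge w\rangle+\langle A_g\Box u,w\rangle .
\]
Consequently,
\[
(p-\tau)\|A_g\|\le\|\db g\|_\infty(\sqrt{p-\tau}+\sqrt\tau)+\tau\|A_g\|,
\]
which is the assertion.
\end{proof}

As $|\db g|^2=\frac12|dg|^2$, this proves \eqref{e:prod}. In the rest of the section $p\ge4\tau$, and $\cO(r)$ denotes a term of norm at most $Cr$ with an absolute constant $C$.

\begin{prop}\label{p:lead}
Let $u\in\cH$ be a unit vector and $\xi=\db g\wedge u$. Then $\xi\in\Dom D$, the forms $\db\xi$, $B\xi$, $\mu^*\xi$ are $\cO([g])$, and
\begin{equation}\label{e:lead}
A_gu=p^{-1}\db^*\xi+\cO(p^{-1}[g]).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:d2} and \eqref{e:dstar},
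\begin{gather*}
\db\xi=-(\mb\partial g)\wedge u-\db g\wedge\db u,\qquad\mb\xi=-\db g\wedge\mb u,\\
\partial^*\xi=\sum_k(\nabla^c_{\bar Z_k}\db g)\wedge\iota_ku-\db g\wedge\partial^*u .
\end{gather*}
The terms of the sum over $k$ are mutually orthogonal, and $|\nabla^cdg|\le|\nabla dg|+2\tau^{1/2}|dg|$. Moreover, $\|\partial^*u\|=\|\db u\|\le\tau^{1/2}$. With Lemma~\ref{l:point}, this gives the three bounds. By Proposition~\ref{p:id}, we have $\xi\in\Dom D$ and
\begin{equation}\label{e:conc}
\|D\xi\|^2-p\|\xi\|^2=\cO([g]^2).
\end{equation}

On odd forms, $D^2\ge p-\tau$ is invertible. Put $G=D(D^2)^{-1}$ there. Then $\|G\|\le(p-\tau)^{-1/2}$, and $GD=1-\Pi$ on even forms. For $\lambda\ge p-\tau$, we have
\[
\lambda\Big(\frac1\lambda-\frac1p\Big)^2\le\frac{|\lambda-p|}{p^2}\le\frac{\lambda-p+2\tau}{p^2}.
\]
By the spectral theorem and \eqref{e:conc}, $G\xi-p^{-1}D\xi=\cO(p^{-1}[g])$. Since $\db\xi=\cO([g])$, we get
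\begin{equation}\label{e:G}
G\xi=p^{-1}\db^*\xi+\cO(p^{-1}[g]).
\end{equation}

Write $u=Ps_0$ with $s\in\cK$. Lemma~\ref{l:kernel} and \eqref{e:angle} show that
\[
s=\cO(1),\qquad s-u=\cO(\sqrt{\tau/p}),\qquad s_0-u=\cO(\tau/p).
\]
The commutator $[D,g]$ has norm at most $\|dg\|_\infty$ and sends $u$ to $\xi$. Hence \eqref{e:G} gives
\[
gs-\Pi gs=G[D,g]s=p^{-1}\db^*\xi+\cO(p^{-1}[g]).
\]
Take the $(n,0)$-component of this identity and apply $1-P$. On the left,
\[
(1-P)gs_0=A_gu+\cO(\tau\|g\|_\infty/p),\qquad(1-P)(\Pi gs)_0=\cO(\tau\|g\|_\infty/p),
\]
where the second estimate is \eqref{e:angle} for $\Pi gs\in\cK$. On the right, $\|P\db^*\xi\|\le\tau^{1/2}\|\xi\|\le[g]$. This proves \eqref{e:lead}.
\end{proof}

Let $u'\in\cH$ be another unit vector and $\xi'=\db f\wedge u'$. The polarization of \eqref{e:id} and the bounds of Proposition~\ref{p:lead} give
\[
\langle\db^*\xi,\db^*\xi'\rangle=p\langle\xi,\xi'\rangle+\cO([f][g]),\qquad
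\langle\xi,\xi'\rangle=\langle T_{\langle\db g,\db f\rangle}u,u'\rangle .
\]
Together with \eqref{e:lead} and Lemma~\ref{l:A}, this shows that
\[
A_f^*A_g-p^{-1}T_{\langle\db g,\db f\rangle}
=\cO\Big(p^{-3/2}\big(\|df\|_\infty[g]+[f]\|dg\|_\infty\big)+p^{-2}[f][g]\Big).
\]
If $[f]\le p^{1/2}\|df\|_\infty$, the last term can be absorbed in the first. Otherwise each of the two operators on the left is $\cO(p^{-1}\|df\|_\infty\|dg\|_\infty)$, which is already bounded by \eqref{e:rem}. In view of \eqref{e:hankel}, this proves the estimate for the product. The estimate for the commutator follows from
\[
\langle\db f,\db g\rangle-\langle\db g,\db f\rangle=i\{f,g\}.
\]

It remains to find the limit of the norm. Fix $x\in X$ and Darboux coordinates $y$ centred at $x$ in which $J$ is standard at the origin. Trivialize $L$ by radial parallel transport. Let $u_p$ be the $L^2$-normalization of $e^{-p|y|^2/4}\Theta$, where $\Theta$ is a fixed $(n,0)$-form supported in the chart with $\Theta(x)\neq0$. The Gaussian is holomorphic for the standard structure, from which $J$ differs by $O(|y|)$. So $\|\db u_p\|$ is bounded, and $\|(1-P_p)u_p\|\to0$ by Theorem~\ref{t:gap}. Hence $\langle T_{f,p}u_p,u_p\rangle\to f(x)$. This finishes the proof of Theorem~\ref{t:BT}.

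\section{Optimality of the threshold}\label{s:sharp}

In this section, we prove Theorem~\ref{t:sharp}. We take a family of Fano manifolds over a curve and reverse the orientation of the base. For a suitable symplectic class, an index argument gives $\nu\ge1$, while the natural almost complex structure has $\tau_J$ of mean value one. We then find families for which this function is almost constant.

\subsection*{Flat fibrations}
Let $C$ be a compact Riemann surface of genus $h\ge2$, and let $\bar C$ be its conjugate. Let $\pi:X\to C$ be a flat symplectic bundle with closed fibre $(M,\omega_M)$ of dimension $2d$. Denote by $\Omega$ the closed form on $X$ which equals $\omega_M$ in the flat trivializations. Assume that the fibres carry compatible integrable complex structures $I_z$, smooth in $z$. Assume also that, in a flat trivialization, the space $\Lambda^{1,0}_z\subset T^*_xM\otimes\CC$ of $(1,0)$-covectors depends holomorphically on $z$ for every $x\in M$.

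Let $J_0$ be equal to $I_z$ on the vertical bundle $T^v$, and to the complex structure of $\bar C$ on the horizontal bundle. It is compatible with
\[
\omega=\Omega+\pi^*\sigma
\]
for every positive area form $\sigma$ on $\bar C$. Fix one such form $\sigma_0$. At a given point, take a holomorphic coordinate $z$ on $C$ with $\sigma_0=i\,d\bar z\wedge dz$ there. Let $S:\Lambda_z^{1,0}\to\Lambda_z^{0,1}$ be the derivative of the subspace $\Lambda^{1,0}_z$ in the direction $\partial_z$. Then $|S|^2$, the squared Hilbert--Schmidt norm, is a function on $X$.

\begin{lem}\label{l:flat}
We have $\tau_{J_0}\,\pi^*\sigma=|S|^2\pi^*\sigma_0$ and
\[
2\pi\int_Xc_1(T^v)\,\Omega^d=\int_X|S|^2\,\pi^*\sigma_0\wedge\Omega^d .
\]
\end{lem}

\begin{proof}
Let $\theta^1,\dots,\theta^d$ be a unitary frame of $\Lambda^{1,0}_z$ in a flat trivialization. The form $dz$ has type $(0,1)$ for $J_0$, and the structures $I_z$ are integrable. Hence $\mb\theta^k=dz\wedge S\theta^k$ and $\mb\,d\bar z=0$. The first formula now follows from \eqref{e:tau2}.

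Along a horizontal leaf, $\Lambda^{1,0}_z$ is the Hodge bundle of a polarized variation of Hodge structure of weight one. Its curvature $R$ satisfies Griffiths' formula
\begin{equation}\label{e:griffiths}
i\tr R=|S|^2\,i\,dz\wedge d\bar z .
\end{equation}
Explicitly, for a period matrix $Z$ with imaginary part $Y$, both $|S|^2$ and $-\partial_z\partial_{\bar z}\log\det Y$ equal $\frac14\tr(Y^{-1}Z'Y^{-1}\overline{Z'})$. Extend the dual leafwise connection to a connection on $T^v$. The horizontal component of its first Chern form is $(2\pi)^{-1}|S|^2\pi^*\sigma_0$. The other components vanish after multiplication by $\Omega^d$.
\end{proof}

\begin{prop}\label{p:obstruction}
Suppose that $M$ is simply connected, that $[\omega_M]=2\pi c_1(M)$, and that
\begin{equation}\label{e:area}
\int_{\bar C}\sigma=\int_X|S|^2\,\pi^*\sigma_0\wedge\Omega^d\Big/\int_M\omega_M^d .
\end{equation}
Then $(X,\omega)$ is prequantizable and has property \textup{(i)} of Theorem~\ref{t:sharp}. In particular, $\nu(X,\omega)\ge1$.
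\end{prop}

\begin{proof}
The class $2\pi c_1(T^v)-[\Omega]$ vanishes on the fibre, so it comes from the base. By Lemma~\ref{l:flat}, \eqref{e:area} and $\Omega^{d+1}=0$, it equals $\pi^*[\sigma]$. Thus $L=\det T^v$ has a prequantum connection, and $K\otimes L\cong\pi^*K_{\bar C}$ topologically.

Let $J$ be any compatible almost complex structure. Consider the operators $D_1$ for the prequantum bundles $L\otimes\pi^*\eta$, where $\eta$ runs over the torus $\mathbb T=\operatorname{Hom}(\pi_1C,U(1))$. The index of this family does not depend on $J$, and we compute it with $J_0$ by the families index theorem \cite{AS}.

The fibres are Fano, so their only harmonic $(0,q)$-forms are the constants. The index of the fibrewise Dolbeault operator is therefore the trivial line bundle, which gives $\pi_*\Td(T^v)=1$. If $\mathcal P$ is the Poincar\'e bundle on $C\times\mathbb T$, we obtain
\[
\ch(\operatorname{ind}D_1)=\int_{\bar C}\ch(K_{\bar C}\otimes\mathcal P)\Td(\bar C)=h-1-\vartheta .
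\]
Here $\vartheta\in H^2(\mathbb T)$ is given by the intersection form of $\bar C$, so $\vartheta^h\ne0$. The total Chern class of the index is $e^{-\vartheta}$, and thus $c_h\neq0$.

If the odd kernel vanished for every $\eta$, the index would be represented by a vector bundle of rank $h-1$. Such a bundle has $c_h=0$. This contradiction proves property (i), and Theorem~\ref{t:gap}(i) then gives $\sup\tau_J\ge1$.
\end{proof}

\subsection*{Bundles of moduli spaces}
Let $Y\to C$ be a Kodaira fibration \cite{Kod}, that is, a non-isotrivial smooth family of curves of genus at least two over a compact curve. After a ramified base change we may assume that it has a section. Then $\pi_1Y=\Gamma\rtimes\pi_1C$, where $\Gamma$ is the fundamental group of a fibre.

Choose a decreasing sequence of characteristic subgroups $\Gamma_i\subset\Gamma$ of finite index $N_i$ with trivial intersection. The subgroups $\Gamma_i\rtimes\pi_1C$ define coverings $Y^i\to Y$, which are again families over $C$ with a section. We give their fibres $Y^i_z$ the hyperbolic metrics. The injectivity radii tend to infinity, uniformly in $z$.

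Let $b_z$ be the harmonic Beltrami differential on $Y_z$ which represents the Kodaira--Spencer class of $\partial_z$, with $z$ normalized by $\sigma_0$ as above. We lift it to $Y_z^i$ and view it as an operator from $(1,0)$-forms to $(0,1)$-forms, extended by zero. Let $\mathcal U$ be a flat Hermitian bundle of rank $r$ on $Y^i_z$, and let $H$ be the orthogonal projection onto the harmonic $\mathcal U$-valued $1$-forms. The subspace $H^{1,0}\subset H^1(Y^i_z,\mathcal U)$ varies holomorphically with $z$. Its derivative is the cup product with the Kodaira--Spencer class, that is, $Hb_zH$. Put
\[
w_i(z,\mathcal U)=\frac1{rN_i}\|Hb_zH\|_{\HS}^2 .
\]
The next lemma is in the spirit of the approximation of $L^2$-invariants by finite coverings \cite{Lu}. What we need is the uniformity in $\mathcal U$.

\begin{lem}\label{l:uniform}
There is a continuous function $w\ge0$ on $C$, not identically zero, such that $w_i(z,\mathcal U)\to w(z)$ uniformly in $z$ and $\mathcal U$.
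\end{lem}

\begin{proof}
Let $\Delta_0$ and $\Delta_1$ be the Hodge Laplacians on $\mathcal U$-valued functions and $1$-forms, and put $H_t=e^{-t\Delta_1}$. The nonzero spectrum of $\Delta_1$ consists of two copies of that of $\Delta_0$. Hence $\|H_t-H\|^2_{\HS}\le2\tr e^{-2t\Delta_0}$, and
\begin{equation}\label{e:heat}
\big|\,\|Hb_zH\|_{\HS}-\|H_tb_zH_t\|_{\HS}\big|\le2\|b_z\|_\infty\big(2\tr e^{-2t\Delta_0}\big)^{1/2}.
\end{equation}

Fix $t$. The operators $e^{-2t\Delta_0}$ and $H_{2t}b_zH_{2t}b_z^*$ lift to the hyperbolic plane, where $\mathcal U$ is trivial. The lifted kernels are $\Gamma$-invariant, independent of $i$ and $\mathcal U$, and have Gaussian decay uniformly in $z$. Express the two traces as sums over $\Gamma_i$. The identity element contributes $rN_i$ times a quantity independent of $i$ and $\mathcal U$. The other elements contribute $o(rN_i)$ uniformly, because the holonomy is unitary and the injectivity radius tends to infinity. Thus, uniformly in $z$ and $\mathcal U$,
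\[
\frac{\|H_tb_zH_t\|^2_{\HS}}{rN_i}\to v_t(z),\qquad
\frac{\tr e^{-2t\Delta_0}}{rN_i}\to\operatorname{Area}(Y_z)\,k(2t).
\]
Here $v_t$ is continuous, and $k$ is the heat kernel of the hyperbolic plane on the diagonal. By \eqref{e:heat},
\[
\limsup_{i\to\infty}\ \sup_{z,\mathcal U}\big|w_i(z,\mathcal U)^{1/2}-v_t(z)^{1/2}\big|\le c\,k(2t)^{1/2}
\]
with $c$ independent of $t$. Since $k(2t)\to0$ as $t\to\infty$, the functions $v_t$ converge uniformly to a function $w$, and so do the $w_i$.

For the trivial line bundle, \eqref{e:griffiths} shows that $N_i\int_{\bar C}w_i\sigma_0$ is $2\pi$ times the degree of the Hodge bundle of $Y^i\to C$. This degree is $K^2_{Y^i/C}/12=N_iK_{Y/C}^2/12$. Therefore $\int_{\bar C}w\sigma_0=\frac\pi6K^2_{Y/C}$, which is positive because $Y$ is not isotrivial.
\end{proof}

Let $M_i$ be the space of conjugacy classes of representations into $SU(2)$ of the fundamental group of the fibre of $Y^i$ punctured at the section, with holonomy $-1$ around the puncture. We use the following classical facts \cite{NS,Ram,AB}. The space $M_i$ is a closed simply connected manifold with $b_2=1$. Its tangent space at $\rho$ is $H^1(Y^i_z,\ad\rho)$, and the cup product defines a symplectic form which is invariant under the pointed mapping class group. The Hodge decomposition defines a compatible integrable structure $I_z$. With this structure, $M_i$ is the moduli space of stable bundles of rank two with fixed determinant of odd degree, which is a Fano manifold. We scale the symplectic form so that its class is $2\pi c_1(M_i)$.

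The monodromy of $Y^i$ defines a flat symplectic bundle $X_i\to C$ with fibre $M_i$. At the point $\rho$, the cup product identifies $\Lambda_z^{1,0}$ with $H^{1,0}(Y^i_z,\ad\rho\otimes\CC)$, isometrically up to a constant factor. So the assumptions made at the beginning of this section hold, and
\[
|S|^2=3N_i\,w_i(z,\ad\rho\otimes\CC).
\]

We can now prove Theorem~\ref{t:sharp}. Choose a smooth function $\phi>w$ on $C$ with
\[
\int_{\bar C}\phi\sigma_0<(1+\varepsilon)\int_{\bar C}w\sigma_0 .
\]
Put $\sigma=3N_ic_i\,\phi\,\sigma_0$, where the constant $c_i$ is determined by \eqref{e:area}. By Lemma~\ref{l:uniform}, $c_i$ tends to $\int w\sigma_0/\int\phi\sigma_0$. For large $i$ we therefore have $c_i\ge(1+\varepsilon)^{-1}$ and $w_i\le\phi$. Lemma~\ref{l:flat} gives
\[
\tau_{J_0}=\frac{w_i}{c_i\phi}\le1+\varepsilon
\]
everywhere on $X_i$. Together with Proposition~\ref{p:obstruction}, this proves the theorem.

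\section{The simply connected case}\label{s:sc}

Finally, we prove Theorem~\ref{t:sc}. If $\chi(K\otimes L)<0$, then $\nu\ge1$ by Theorem~\ref{t:gap}(i). It suffices to treat $n=5$, since the product with $\CC P^{n-5}$, polarized by its anticanonical bundle, has the same value of $\chi(K\otimes L)$.

\subsection*{A torus bundle over an orbifold}
Let $\mathfrak O$ be a maximal order in the quaternion algebra of discriminant $10$ over $\QQ$. Its group $\mathfrak O^1$ of elements of norm one embeds in $SL_2(\RR)$, and $\mathfrak O^1/\pm1$ is a cocompact Fuchsian group of signature $(0;3,3,3,3)$ \cite{Voi}. Pass twice to a cyclic triple cover of the sphere branched at two cone points. This gives a subgroup
\[
\Gamma=\langle\gamma_1,\dots,\gamma_{12}\mid\gamma_j^3=\gamma_1\cdots\gamma_{12}=1\rangle
\]
whose orbifold $\Sigma$ is a sphere with twelve cone points of order three. Its Euler characteristic is $-6$. As $\Gamma$ has no $2$-torsion, it lifts to $SL_2(\RR)$ \cite{Cul}, and hence to $\mathfrak O^1$.

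The group $\Gamma$ acts by left multiplication on $V_\ZZ=\mathfrak O^2$. It preserves the integral symplectic form $\psi$ given on each summand by the usual polarization of abelian surfaces with quaternionic multiplication \cite[Chapter 43]{Voi}. As a symplectic $SL_2(\RR)$-module, $V=V_\ZZ\otimes\RR$ is the sum of four copies of a standard symplectic plane. In particular, $1+\gamma_j+\gamma_j^2=0$ on $V$, and $1-\gamma_j$ is invertible.

We let $\Gamma$ act on the torus $T=V/V_\ZZ$ by $v\mapsto\gamma v+c(\gamma)$, where $c$ is a cocycle with values in $V_\ZZ\otimes\QQ$. The values $c(\gamma_j)$ are subject to a single linear relation, which can be solved for any one of them. So any two of them can be chosen freely. The fixed point set $\Phi_j\subset T$ of $\gamma_j$ is the translate of a finite subgroup by $(1-\gamma_j)^{-1}c(\gamma_j)$. We can therefore choose $c$ so that the sets $\Phi_j$ are pairwise disjoint.

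Let $\HH$ be the hyperbolic plane, viewed as the space of compatible complex structures on the symplectic plane. Its Hodge line bundle $\cE$ satisfies $\cE^2\cong K_\HH$ equivariantly. Consider the orbifold
\[
\pi:X_0=(\HH\times T)/\Gamma\to\Sigma .
\]
We give it the closed form $\Omega$ induced by $\psi$ and the almost complex structure $J_0$ of Section~\ref{s:sharp}, with the base reversed. Its tangent bundle is $\cE^2\oplus(\cE^{-1})^{\oplus4}$. This has two consequences.

First, an element of order three which acts on $\cE^{-1}$ by $\zeta$ acts on $\cE^2$ by $\zeta^{-2}=\zeta$. So every singular point of $X_0$ is modelled on $\CC^5/\ZZ_3$ with the scalar action.

Second, the canonical bundle of $X_0$ is $\cE^2$. It has degree $-6$ on the reversed base $\bar\Sigma$. Thus, if $F$ is the pullback of the positive generator of $H^2(\bar\Sigma,\ZZ)$, then
\begin{equation}\label{e:K0}
c_1(K_{X_0})=-6F .
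\end{equation}

The space $X_0$ is the quotient of $\HH\times V$ by an extension of $\Gamma$ by $V_\ZZ$. This group is generated by the elements lying over the $\gamma_j$, and each of them has a fixed point. By Armstrong's theorem \cite{Arm}, $X_0$ is simply connected.

The class $[\Omega]$ is rational. If $c=0$, it lies in the eigenspace with eigenvalue $4$ of the fibrewise doubling map. This eigenspace is defined over $\QQ$ and injects into $H^2(T)$, where $\psi$ is integral. The general case reduces to this one by fibrewise multiplication by a common denominator of $c$.

\subsection*{Resolution of the singularities}
Take an open disc $U\subset\Sigma$ without cone points, joined to the cone points by disjoint arcs which correspond to the generators $\gamma_j$. Let $U_j$ be the union of $U$ with a thin neighbourhood of the $j$th arc, so that $U_j\cap U_k=U$ for $j\ne k$. Choose an orbifold area form $\sigma$ on $\bar\Sigma$ with total area $2$ and $\int_U\sigma>1$. For $m>0$, consider the symplectic form
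\[
2\pi(m\Omega+\pi^*\sigma).
\]

Over $U_j$, the orbifold is $(\tilde U_j\times T)/\ZZ_3$ with the product form. Here $\tilde U_j$ is equivariantly symplectomorphic to a round disc of area greater than $6\pi$. Choose pairwise disjoint small balls $B_x\subset T$ around the points $x\in\bigcup_j\Phi_j$, with $B_x$ invariant under $\gamma_j$ for $x\in\Phi_j$. The sets $(\tilde U_j\times B_x)/\ZZ_3$ are pairwise disjoint, since over $U$ they are the sets $U\times B_x$. For large $m$, each of them contains the quotient by $\ZZ_3$ of a standard closed ball of capacity $6\pi$, centred at the singular point.

Perform the symplectic cut \cite{Ler} along the boundaries of these balls. We get a closed symplectic manifold $(X,\omega_m)$. Each singular point is replaced by a copy of $\CC P^4$ with normal bundle $\cO(-3)$, whose lines have area $6\pi$. By van Kampen's theorem, $X$ is simply connected. The forms $\omega_m$ for large $m$ are deformation equivalent, so $X$ and its Chern classes do not depend on $m$.

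Let $E\in H^2(X,\ZZ)$ be dual to the union of the exceptional divisors, and pull back $[\Omega]$ and $F$ by the blow-down map. Then
\[
[\omega_m]/2\pi=m[\Omega]+2F-E .
\]
This class is integral for all sufficiently divisible $m$, and we let $L$ be a corresponding prequantum bundle.

We have $[\Omega]^5=0$, and the product of $[\Omega]$ with the class of each exceptional divisor vanishes. The class $c_1(K)$ differs from \eqref{e:K0} by a combination of these classes. Since $\ch(K)\Td(X)=1+\frac12c_1(K)+\cdots$, we find
\begin{align*}
\chi(K\otimes L)&=\frac{m^4}{4!}\int_X[\Omega]^4\Big(2F-E+\frac12c_1(K)\Big)+O(m^3)\\
&=(2-3)\,m^4\int_T\frac{\psi^4}{4!}+O(m^3).
\end{align*}
This is negative for large $m$, while the volume of $\omega_m$ grows like $m^4$. The last assertion of Theorem~\ref{t:sc} follows by rescaling $\omega_m$ to unit volume.

\begin{thebibliography}{99}

\bibitem{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968).

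\bibitem{AB} M. F. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

\bibitem{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic operators. IV}, Ann. of Math. 93 (1971).

\bibitem{Ber} B. Berndtsson, \emph{Strict and non strict positivity of direct image bundles}, Math. Z. 269 (2011).

\bibitem{BMS} M. Bordemann, E. Meinrenken, M. Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. 165 (1994).

\bibitem{BU96} D. Borthwick, A. Uribe, \emph{Almost complex structures and geometric quantization}, Math. Res. Lett. 3 (1996).

\bibitem{BU02} D. Borthwick, A. Uribe, \emph{The spectral density function for the Laplacian on high tensor powers of a line bundle}, Ann. Global Anal. Geom. 21 (2002); arXiv:math/0103062.

\bibitem{Cha} L. Charles, \emph{Landau levels on a compact manifold}, Ann. H. Lebesgue 7 (2024).

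\bibitem{Che} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973).

\bibitem{CW} J. Cirici, S. O. Wilson, \emph{Topological and geometric aspects of almost K\"ahler manifolds via harmonic theory}, Selecta Math. 26 (2020); arXiv:1809.01414.

\bibitem{Cul} M. Culler, \emph{Lifting representations to covering groups}, Adv. Math. 59 (1986).

\bibitem{Ev} J. D. Evans, \emph{The infimum of the Nijenhuis energy}, Math. Res. Lett. 19 (2012); arXiv:1109.4854.

\bibitem{FP} J. Fine, D. Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010).

\bibitem{GU} V. Guillemin, A. Uribe, \emph{The Laplace operator on the $n$th tensor power of a line bundle: eigenvalues which are uniformly bounded in $n$}, Asymptotic Anal. 1 (1988).

\bibitem{HTZ} T. Huang, Q. Tan, P. Zhang, \emph{$L^2$-Hodge theory on complete almost K\"ahler manifolds and the Hopf conjecture}, arXiv:2302.14032.

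\bibitem{ILMM} L. Ioos, W. Lu, X. Ma, G. Marinescu, \emph{Berezin--Toeplitz quantization for eigenstates of the Bochner Laplacian on symplectic manifolds}, J. Geom. Anal. 30 (2020).

\bibitem{ILMM26} L. Ioos, W. Lu, X. Ma, G. Marinescu, \emph{Berezin--Toeplitz quantization of non-compact manifolds}, arXiv:2605.19079.

\bibitem{Kod} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967).

\bibitem{Kor18} Yu. A. Kordyukov, \emph{On asymptotic expansions of generalized Bergman kernels on symplectic manifolds}, Algebra i Analiz 30 (2018).

\bibitem{Kor20} Yu. A. Kordyukov, \emph{Berezin--Toeplitz quantization associated with higher Landau levels of the Bochner Laplacian}, J. Spectr. Theory 12 (2022).

\bibitem{Kor22} Yu. A. Kordyukov, \emph{Berezin--Toeplitz quantization on symplectic manifolds of bounded geometry}, Math. Notes 112 (2022).

\bibitem{Ler} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995).

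\bibitem{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

\bibitem{MM02} X. Ma, G. Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. 240 (2002).

\bibitem{MM08} X. Ma, G. Marinescu, \emph{Toeplitz operators on symplectic manifolds}, J. Geom. Anal. 18 (2008).

\bibitem{NS} M. S. Narasimhan, C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).

\bibitem{Ram} S. Ramanan, \emph{The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. 200 (1973).

\bibitem{Voi} J. Voight, \emph{Quaternion Algebras}, Grad. Texts in Math. 288, Springer, 2021.

\bibitem{Wu} J. Wu, \emph{Aspherical symplectic manifolds with positive first Chern degree}, arXiv:2610.34998.

\end{thebibliography}

\end{document}
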